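\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Nm}{\mathrm{N}}

\begin{document}

\title[The local-global principle for the $\SL(2)$ period]
{A short proof of the local-global principle for the $\SL(2)$ period integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 11F70; Secondary 22E55}


\begin{abstract}
We give a short proof of the local-global principle of Anandavardhanan and
Prasad for distinction inside an $L$-packet of $\SL(2)$. The Asai lift to
$\GL(4)$ and the determination of its fibers are replaced by a computation
with one Gr\"ossencharacter of a biquadratic extension.
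\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $E/F$ be a quadratic extension of number fields, with nontrivial
automorphism $\sigma$. A cusp form $\phi$ on $\SL_2(\A_E)$ has the period
integral
\[
\mathcal P(\phi)=\int_{\SL_2(F)\backslash\SL_2(\A_F)}\phi(h)\,dh .
\]
An irreducible representation $\Pi=\otimes_v\Pi_v$ of $\SL_2(\A_E)$ is
\emph{globally distinguished} if it can be realized on a space of cusp forms on
which $\mathcal P$ is nonzero. (The realization is unique by the multiplicity
one theorem of Ramakrishnan \cite{Ram}.) It is \emph{locally distinguished} if
$\Pi_v$ carries a nonzero $\SL_2(F_v)$-invariant linear form for every place
$v$ of $F$. Global distinction implies local distinction. Anandavardhanan and
Prasad \cite{AP13} divide the converse, for a locally distinguished cuspidal
representation, into two questions.

\vspace{3mm}

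{\bf Question 1:} Does its $L$-packet have a globally distinguished member?

\vspace{3mm}

{\bf Question 2:} If so, is the representation itself globally distinguished?

\vspace{3mm}

The second question gives \cite{AP13} its title, and Theorem 1.2 of that paper
settles it as follows.

\begin{theorem}[Anandavardhanan--Prasad]\label{main}
Suppose that an $L$-packet of $\SL_2(\A_E)$ contains a globally distinguished
cuspidal representation. Then each of its members which is automorphic and
locally distinguished is globally distinguished.
\end{theorem}

The proof in \cite{AP13} uses duality to reduce the theorem to the statement
that certain quadratic characters of $\A_F^\times/F^\times$ extend to
self-twists of a cuspidal representation $\pi$ of $\GL_2(\A_E)$. The extensions
are found from the fibers of the Asai lift to $\GL_4(\A_F)$. For non-CM
representations these fibers are taken from the work of Krishnamurthy
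\cite{Kri03}, and for CM representations they are computed in \cite[\S5]{AP13}
by non-abelian cohomology in ${\rm GO}(4,\C)$; see also \cite{Kri12}. The non-CM
case of the theorem had appeared in \cite[\S5]{AP06}. Later, Anandavardhanan and
Matringe \cite{AM} found an elementary proof of the analogue for $\SL_n$ with
$n$ odd and $E/F$ split at infinity. Their argument depends on the parity and
does not cover $\SL_2$.

Our aim is to prove Theorem \ref{main} with no lift to $\GL_4$ and no division
into CM and non-CM cases. We keep the reduction of \cite{AP13}, and construct the
self-twist directly. Let $K/F$ be the quadratic extension whose character is to
be extended. All that we retain of the hypothesis is that the Hecke eigenvalues
of $\pi$ vanish above the primes which are inert in $K$. This rules out $K=E$,
and forces $\pi$ to be induced from a character $\theta$ of the biquadratic
field $EK$. The quotient of $\theta$ by its conjugate over $E$ turns out to be
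inverted by the other two involutions of $EK/F$. It is therefore fixed by their
product and descends to $E$, and the descent is the self-twist we want.

This argument is Proposition \ref{key}, and it is the new part of the paper. The
lemmas of Sections 2 and 3 come from \cite{AP06} and \cite{AP03}. They are quoted
in \cite{AP13}, and we include short proofs. Section 5 deduces the theorem.
Section 6, on which nothing else depends, condenses the partial answer to
Question 1 given in \cite{AP13}. We do not discuss the quaternionic and toric
periods also studied there.

\section{$L$-packets and distinction for $\GL_2$}

The letters $v$ and $w$ denote places of $F$ and $E$, and $E_v=E\otimes_FF_v$.
We write $C_k$ for the id\`ele class group of a number field $k$, and
$\omega_{k'/k}$ for the character of a quadratic extension.
Gr\"ossencharacters and cuspidal representations are unitary. Throughout, $\pi$
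is a cuspidal representation of $\GL_2(\A_E)$, with central character
$\omega_\pi$ and Satake parameters $\alpha_w,\beta_w$. A \emph{self-twist} of
$\pi$ is a Gr\"ossencharacter $\eta$ with $\pi\otimes\eta\cong\pi$, and
self-twists of $\pi_w$ are defined likewise. They satisfy $\eta^2=1$. Partial
$L$-functions omit the places above a sufficiently large finite set $S$ of places
of $F$.

Put $d(x)={\rm diag}(x,1)$. For a local or ad\`elic representation $\Pi$ of
$\SL_2$, let $\Pi^x(g)=\Pi(d(x)gd(x)^{-1})$. If $\Pi$ is generic for the
additive character $\psi$, then $\Pi^x$ is generic for $b\mapsto\psi(xb)$. We use
the standard description of $L$-packets \cite[\S\S2, 6]{LL}, \cite{GK}.

\begin{enumerate}
\item[(L1)] The restriction of $\pi_w$ to $\SL_2(E_w)$ is a finite sum of
inequivalent irreducible representations, which form its $L$-packet. Exactly one
is generic for a given nontrivial $\psi$. They are permuted transitively by
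$E_w^\times$, and the stabilizer $G_w$ of each is the intersection of the kernels
of the self-twists of $\pi_w$. In particular $G_w$ is open and contains the
squares. If $\pi_w$ is unramified, then $G_w\supset\mathcal O_w^\times$, and
$G_w=E_w^\times$ unless $\alpha_w+\beta_w=0$.

\item[(L2)] The $L$-packet of $\pi$ is the set of irreducible constituents of its
restriction to $\SL_2(\A_E)$. Every cusp form on $\SL_2(\A_E)$ of isomorphism
type $\Pi$ is a sum of restrictions of forms in cuspidal representations $\pi$
whose $L$-packets contain $\Pi$.

\item[(L3)] The automorphic members of the $L$-packet of $\pi$ are
cuspidal,\footnote{Otherwise, by \cite{Lan}, there are a Gr\"ossencharacter $\mu$
and $t\geq0$ such that $\alpha_w/\beta_w=(\mu(\varpi_w)|\varpi_w|^t)^{\pm1}$ for
almost all $w$. If $t=0$, then $L^S(s,\pi\times\pi^\vee)$ has a multiple pole at
$1$. If $t>0$, then $L^S(s,(\pi\otimes\mu)\times\pi^\vee)$ has a pole at $1+t$.
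Both contradict (G1) below.} and form one orbit of $E^\times$. (A cuspidal member
is generic for some nontrivial character of $\A_E/E$, which determines it by
(L1), and these characters form one orbit of $E^\times$.)
\end{enumerate}

Call $\pi$ \emph{distinguished} if $\omega_\pi$ is trivial on $\A_F^\times$ and
some form in $\pi$ has nonzero integral over
$\A_F^\times\GL_2(F)\backslash\GL_2(\A_F)$. Besides strong multiplicity one, we
need three classical facts about $\GL_2$.

\begin{enumerate}
\item[(G1)] Partial Rankin--Selberg $L$-functions of cuspidal representations are
holomorphic for ${\rm Re}(s)>1$, and $L^S(s,\pi\times\pi^\vee)$ has a simple pole
at $s=1$ \cite{JS}.

\item[(G2)] Let
$L^S(s,\pi,\As)=\prod_{v\notin S}\prod_z(1-zq_v^{-s})^{-1}$, where $z$ runs over
$\alpha_w\alpha_{w'}$, $\alpha_w\beta_{w'}$, $\beta_w\alpha_{w'}$,
$\beta_w\beta_{w'}$ if $v$ splits into $w,w'$, and over $\alpha_w$, $\beta_w$,
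$\pm\sqrt{\alpha_w\beta_w}$ if $v$ is inert. This function continues
meromorphically past $s=1$, and has a pole there if and only if $\pi$ is
distinguished \cite{HLR,Fli88,FZ}.

\item[(G3)] Let $L/E$ be quadratic, with involution $\tau$. If $\omega_{L/E}$ is
a self-twist of $\pi$, then $\pi$ is the representation $\pi(\theta)$ attached to
${\rm Ind}_{W_L}^{W_E}\theta$ for a Gr\"ossencharacter $\theta$ of $L$. One has
$\pi(\theta')\cong\pi(\theta)$ if and only if $\theta'\in\{\theta,\theta^\tau\}$
\cite[\S6]{LL}, \cite[\S12]{JL}.
\end{enumerate}

The first assertion of the next lemma is from \cite[\S3]{AP06}, and the second is
well known.

\begin{lem}\label{twist}
A globally distinguished representation of $\SL_2(\A_E)$ lies in the $L$-packet
of a distinguished $\pi$. Every distinguished $\pi$ satisfies
$\pi^\sigma\cong\pi^\vee$.
\end{lem}

\begin{proof}
By (L2), the representation lies in the $L$-packet of some $\pi$ containing a
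form $\phi$ with $\mathcal P(\phi)\neq0$. Then
\[
p(t)=\int_{\SL_2(F)\backslash\SL_2(\A_F)}\phi(h\,d(t))\,dh
\]
is a continuous function on $C_F$, with $p(1)\neq0$ and
$p(z^2t)=\omega_\pi(z)p(t)$. So $p/p(1)$ restricts to a unitary character of the
closed cocompact subgroup $C_F^2$. Extend this to a character $\gamma$ of $C_F$.
The function $p\gamma^{-1}$ on $C_F/C_F^2$ has a nonzero Fourier coefficient, so
we may choose the extension in such a way that
$\int_{C_F/C_F^2}p\gamma^{-1}\neq0$. Extend $\gamma$ further to $C_E$. The central
character of $\pi\otimes\gamma^{-1}$ is trivial on $C_F$, and the last integral
is the $\GL_2$-period of $\phi\cdot(\gamma^{-1}\circ\det)$, computed along the
fibers of the determinant. Thus $\pi\otimes\gamma^{-1}$ is distinguished, and it
has the same $L$-packet as $\pi$.

Now let $\pi$ be distinguished and $v\notin S$. If $v$ splits into $w,w'$, the
period gives an invariant pairing, so $\pi_{w'}\cong\pi_w^\vee$. If $v$ is inert,
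then $\alpha_w\beta_w=\omega_\pi(\varpi_v)=1$, so
$\pi_w^\sigma\cong\pi_w\cong\pi_w^\vee$. Strong multiplicity one gives
$\pi^\sigma\cong\pi^\vee$.
\end{proof}

\section{Distinction inside a local $L$-packet}

Only one local fact is needed. At finite nonsplit places it is due to
Anandavardhanan and Prasad \cite{AP03}.

\begin{lem}\label{local}
For any place $v$ of $F$, two $\SL_2(F_v)$-distinguished members of the
$L$-packet of $\pi_v=\otimes_{w|v}\pi_w$ are conjugate under $F_v^\times$.
\end{lem}

\begin{proof}
If $v$ splits, a distinguished member has the form $\Pi_w\otimes\Pi_w^\vee$, and
the lemma follows from (L1). If $E_v=\C$, the packet has one member. So let $v$
be finite and nonsplit, and fix a nontrivial character $\psi$ of $E_v/F_v$. By
(L1), it is enough to show that a member $\Pi_v$ with an invariant form
$\ell\neq0$ is generic for $b\mapsto\psi(tb)$, for some $t\in F_v^\times$.

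Realize $\Pi_v$ inside the Kirillov model of $\pi_v$ \cite[\S2]{JL}. Its vectors
are locally constant functions $\xi$ on $E_v^\times$ which vanish for large
$|t|$, and $n(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$
multiplies $\xi(t)$ by $\psi(tb)$. If evaluation at some $t\in F_v^\times$ is
nonzero on $\Pi_v$, we are done. Otherwise, for $\xi\in\Pi_v$ and $b\in E_v$, the
function $\xi'=n(b)\xi-\xi$ has compact support disjoint from $F_v$. Since $F_v$
is its own annihilator under $\psi$, the average of $n(c)\xi'$ over a large
compact open subgroup of $F_v$ is zero. Hence $\ell(\xi')=0$. So $\ell$ is
invariant under all the $n(b)$, which together with $\SL_2(F_v)$ generate
$\SL_2(E_v)$. This is impossible, as $\Pi_v$ is irreducible and infinite
dimensional.
\end{proof}

\section{Self-twists from vanishing Hecke eigenvalues}

The following proposition takes the place of the Asai lift and its fibers.

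\begin{prop}\label{key}
Let $\pi$ be distinguished, and let $K/F$ be a quadratic extension. Suppose that
$\alpha_w+\beta_w=0$ for almost all $w$ lying above places of $F$ which are inert
in $K$. Then $\pi$ has a self-twist $\eta$ with $\eta|_{C_F}=\omega_{K/F}$.
\end{prop}

\begin{proof}
We first rule out $K=E$. In that case $\{\alpha_w,\beta_w\}=\{i,-i\}$ at an inert
place $v\notin S$, because $\alpha_w\beta_w=1$. The Asai factor at $v$ is then
$(1-q_v^{-4s})^{-1}$, and $L(s,\pi_w\times\pi_w^\vee)$ is its square. At a split
place $v\notin S$, Lemma \ref{twist} shows that the Asai factor equals
$L(s,\pi_w\times\pi_w^\vee)$ for each of the two $w$ above $v$. So
$L^S(s,\pi\times\pi^\vee)=L^S(s,\pi,\As)^2$. By (G1) the left side has a simple
pole at $s=1$, and by (G2) the right side has a pole of even order, a
contradiction.

Therefore $L=EK$ is biquadratic over $F$. Let $M$ be its third quadratic
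subextension, and $\tau$ the involution of $L/E$. A place $w$ which is inert in
$L$ lies above a place which is inert in $K$, so $\pi$ and
$\pi\otimes\omega_{L/E}$ have the same Satake parameters almost everywhere. By
strong multiplicity one and (G3), $\pi=\pi(\theta)$ for a Gr\"ossencharacter
$\theta$ of $L$. Put $\nu=\theta^\tau/\theta$. We claim that
\begin{equation}\label{res}
\nu|_{C_M}=\omega_{L/M},\qquad \nu|_{C_K}=1 .
\end{equation}

For the first equality, write $\mu=\nu|_{C_M}$ and $\epsilon=\omega_{L/M}$. Let
$u$ be a place of $M$, above $v\notin S$, which is inert in $L$. The
decomposition group of $v$ in ${\rm Gal}(L/F)$ is cyclic, so it is
${\rm Gal}(L/M)$. Hence $v$ is inert in both $K$ and $E$, and the place $w$ above
$v$ splits in $L$. A uniformizer $\varpi_u$ of $M_u$ is a uniformizer at one of
the two places of $L$ above $w$, so
$\{\alpha_w,\beta_w\}=\{\theta(\varpi_u),\theta^\tau(\varpi_u)\}$. By hypothesis,
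$\mu(\varpi_u)=-1$. Consequently the pair $\{1,\mu(\varpi_u)\}$ is unchanged on
multiplication by $\epsilon(\varpi_u)$ for almost all $u$, whether inert or
split, and
\[
\zeta_M^S(s)\,L^S(s,\mu)=L^S(s,\epsilon)\,L^S(s,\epsilon\mu).
\]
Hecke $L$-functions do not vanish at $s=1$, so the left side has a pole there.
Since $\epsilon\neq1$, this forces $\mu=\epsilon$.

For the second equality, we use $\pi^\sigma\cong\pi^\vee=\pi(\theta^{-1})$. By
(G3), one of the two extensions of $\sigma$ to $L$ takes $\theta$ to
$\theta^{-1}$. Its fixed field $K'$ is $K$ or $M$, and $\theta$ is trivial on
$\Nm_{L/K'}C_L$. This subgroup of $C_{K'}$ has index two and is stable under
$\tau$, so it contains $\tau(y)/y$ for every $y\in C_{K'}$. Thus
$\nu|_{C_{K'}}=1$. The first equality excludes $K'=M$, and \eqref{res} is proved.

By \eqref{res}, $\nu$ is trivial on the norms from $L$ to $K$ and to $M$. So the
involutions of $L/K$ and $L/M$ both invert $\nu$, and their product $\tau$ fixes
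it. By Hilbert's Theorem 90 for id\`ele classes, $\nu=\eta\circ\Nm_{L/E}$ for a
Gr\"ossencharacter $\eta$ of $E$. It is a self-twist, since
\[
\pi\otimes\eta\cong\pi(\theta\nu)=\pi(\theta^\tau)\cong\pi .
\]
Finally, $\Nm_{L/E}$ restricts to $\Nm_{K/F}$ on $C_K$ and to $\Nm_{M/F}$ on
$C_M$. So \eqref{res} says that $\eta|_{C_F}$ is trivial on $\Nm_{K/F}C_K$ and
nontrivial on $\Nm_{M/F}C_M$. Hence $\eta|_{C_F}=\omega_{K/F}$.
\end{proof}

\noindent{\bf Remark:} Biquadratic extensions are a familiar tool for
distinguished CM representations; see \cite[\S\S5--6]{AP06} and, for $p$-adic
fields, \cite{Mat}. It is also classical that a $\tau$-invariant
$\theta^\tau/\theta$ gives further self-twists \cite{LL}. The point here is that
the vanishing of the Hecke eigenvalues determines the restrictions \eqref{res},
which give both the invariance and the value of $\eta$ on $C_F$.

\section{Proof of the local-global principle}

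We prove Theorem \ref{main} in the following form. The use of duality follows
\cite[\S6]{AP13}.

\begin{theorem}
Let $\Pi$ be a globally distinguished representation of $\SL_2(\A_E)$, and let
$\Pi'$ be an automorphic and locally distinguished member of its $L$-packet. Then
$\Pi'\cong\Pi^f$ for some $f\in F^\times$, and $\Pi'$ is globally distinguished.
\end{theorem}

\begin{proof}
By Lemma \ref{twist}, the packet is that of a distinguished $\pi$. The stabilizer
of $\Pi$ in $\A_E^\times$ is $G=\A_E^\times\cap\prod_wG_w$. By (L1), it is open
and contains the squares. By (L3), $\Pi'\cong\Pi^a$ with $a\in E^\times$. In
particular $\Pi'_v\cong\Pi_v$ for almost all $v$, so Lemma \ref{local} gives an
id\`ele $x\in\A_F^\times$ with $\Pi'\cong\Pi^x$. Thus $x\in E^\times G$, and we
want to show that $x\in F^\times G$.

Suppose not. The group $\A_F^\times/F^\times(\A_F^\times\cap G)$ is discrete and
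killed by $2$, so it has a character $\omega_{K/F}$ with $\omega_{K/F}(x)=-1$. If
$v\notin S$ is inert in $K$, then $F_v^\times\not\subset G$, so
$\alpha_w+\beta_w=0$ for some $w$ above $v$ by (L1). As $\pi^\sigma\cong\pi^\vee$,
this holds for every $w$ above $v$. By Proposition \ref{key}, $\omega_{K/F}$
extends to a self-twist of $\pi$. But a self-twist is trivial on $E^\times G$,
which contains $x$. This contradiction proves that $\Pi'\cong\Pi^f$ with
$f\in F^\times$.

The representation $\Pi^f$ is realized on the cusp forms
$g\mapsto\phi(d(f)gd(f)^{-1})$ with $\phi\in\Pi$. Such a form has the same period
as $\phi$, because conjugation by $d(f)$ preserves
$\SL_2(F)\backslash\SL_2(\A_F)$ and its measure.
\end{proof}

\noindent{\bf Remark:} Automorphy of $\Pi'$ is essential. If a self-twist of $\pi$
is nontrivial at $x\in\A_F^\times$, then $\Pi^x$ is locally distinguished, but is
not automorphic by (L3). The representations constructed in \cite[\S5]{AP06},
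although called cuspidal in the arXiv version, are of this kind. So they do not
conflict with the theorem.

\section{A remark on distinction of the packet}

Question 1 has a negative answer in general \cite[Theorem 8.2]{AP06}. For
completeness we prove the positive result \cite[Theorem 1.1]{AP13}. The idea, and
the essential appeal to \cite{Ram}, are those of Anandavardhanan and Prasad. We
only replace their decomposition of $\pi\boxtimes\pi^\sigma$ by a comparison of
the groups $Z$ and $Z_w$ of self-twists of $\pi$ and $\pi_w$.

\begin{theorem}[Anandavardhanan--Prasad]
Suppose that the $L$-packet of $\pi$ has a locally distinguished member. If
$Z\neq1$, suppose also that $\pi_w$ is square integrable at a place $w$ fixed by
$\sigma$, and that $|Z|=4$, or $|Z_w|=2$, or $\sigma$ fixes every element of
$Z_w$. Then the $L$-packet has a globally distinguished member.
\end{theorem}

\begin{proof}
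As in Lemma \ref{twist}, $\pi^\sigma$ and $\pi^\vee$ are twists of each other at
almost all places. Two cuspidal representations of $\GL_2$ with this property
differ by a Gr\"ossencharacter \cite[Theorem 4.1.2]{Ram}, say
$\pi^\sigma\cong\pi^\vee\otimes\lambda$. Applying $\sigma$ gives
$\lambda^\sigma/\lambda\in Z$.

We can arrange that $\lambda^\sigma=\lambda$. This is clear if $Z=1$, so let $w$
be as in the statement, above $v$. The map $Z\to Z_w$ is injective, since by (G3)
a nontrivial element of its kernel would make $\pi_w$ a principal series. Among
the $\SL_2(F_v)$-invariant forms on $\pi_w$ there is an eigenvector for
$\GL_2(F_v)$. So a twist of $\pi_w$ is $\GL_2(F_v)$-distinguished, and hence
conjugate self-dual \cite{Fli91}. This means that $\lambda_w=\kappa\delta$ with
$\kappa^\sigma=\kappa$ and $\delta\in Z_w$. If $|Z|=4$, then $Z\to Z_w$ is onto
because $|Z_w|\leq4$ \cite{LL}, and we may change $\lambda$ by an element of $Z$
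to make $\delta=1$. In the other two cases $\delta^\sigma=\delta$, as $Z_w$ is
stable under $\sigma$. So $\lambda^\sigma/\lambda$ is trivial at $w$, and is
therefore trivial.

Write $\lambda=\gamma\gamma^\sigma$, and replace $\pi$ by $\pi\otimes\gamma^{-1}$,
so that $\pi^\sigma\cong\pi^\vee$. If $\omega$ extends $\omega_{E/F}$ to $C_E$,
then
\[
L^S(s,\pi\times\pi^\vee)=L^S(s,\pi,\As)\,L^S(s,\pi\otimes\omega,\As).
\]
By (G1) and (G2), $\pi$ or $\pi\otimes\omega$ is distinguished. Computing its
period along the fibers of the determinant, we see that $\mathcal P$ is nonzero
on it, and so on some member of the $L$-packet.
\end{proof}

\end{document}
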